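\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm i}}
\newcommand{\PCA}{\mathcal{V}}
\newcommand{\dt}{\Delta t}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exact growth of the complexity of spin configurations under unitary evolution and periodic projective measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum spin system whose evolution is interrupted at regular intervals by a measurement of every spin. The number of principal components needed to describe the record, known as PCA complexity, has so far been studied numerically. We derive its entire growth curve, in the limit of large data sets, from the two-time spin correlations of the record. Apart from exceptional measurement intervals, the result holds for any Hamiltonian when there are many trajectories. It also holds for a single trajectory of a long translation-invariant chain with a transverse field or anisotropic exchange. For such chains we prove that the measured dynamics has a gap independent of the system size at almost every measurement interval. The complexity first grows linearly, and it reaches its plateau as the inverse square root of time. Its distance from a universal curve is bounded at all times by one number built from the Hamming distance. For frequent measurements we obtain the growth rate explicitly and bound it by the pinning coefficient. We also show that chaotic all-to-all Hamiltonians give asymptotically the same curve as independent spins.
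\end{abstract}

\maketitle

\section{Introduction}
Repeated measurements change the dynamics of a quantum system, and they also leave a classical record of it. They can drive entanglement transitions \cite{Li,Skinner}, heat a finite system to infinite temperature \cite{Yi,Gherardini}, and turn coherent transport into a classical stochastic process \cite{Bernard}. On the side of the record, principal component analysis (PCA) has been used to locate phase transitions \cite{Wang,Turkeshi}. More recently, the leading principal component of snapshots taken at a given time has been related to transport \cite{Bhakuni,Yadav}.

Casagrande {\it et al.} \cite{Source} applied PCA to the time series obtained by periodically measuring all spins of a chain. They defined the PCA complexity as the number of components that carry $95\%$ of the variance. In simulations of ten spins they saw rapid growth followed by a plateau, a reduced sensitivity to parameters in non-integrable models, and a slowdown when terms diagonal in the measurement basis dominate. They left the growth law as an open question. Spectra of sample covariance matrices are known for independent entries \cite{MP}, for independent scalar time series \cite{Friesen,Merlevede}, for stationary fields that are functions of independent variables \cite{Banna}, and for linear processes with independent innovations and simultaneously diagonalizable coefficients \cite{Liu}. The PCA of random walks is treated in \cite{Antognini}. The record of an interacting quantum chain does not come in any of these forms, since its spins are updated jointly and nonlinearly. Moreover, the convergence results of \cite{Yi,Gherardini} give no relaxation rate that is uniform in the system size.

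In this work, we obtain the growth curve analytically. We first prove a size-independent gap for the measured dynamics, without requiring weak interactions or a short measurement interval. We then show that the curve follows from a self-consistent equation whose only input is the two-time correlation matrix of the record. For commuting correlation matrices this equation takes the form found in \cite{Liu}. From it we derive the early and late growth laws, the height of the plateau, and the roles of level statistics and pinning. We report no simulations.

In Sec.~\ref{sec:protocol} we define the protocol, the models and the monitored quantities. Section~\ref{sec:results} contains the results, each followed by its proof, and Sec.~\ref{sec:conclusions} our conclusions.

\section{Protocol, model and quantities studied}\label{sec:protocol}
Following \cite{Source}, a trajectory of $L$ spins is generated in three steps:
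\begin{enumerate}
\item A configuration $x\in\{\pm1\}^L$ of the $\sigma^z$ basis is drawn uniformly.
\item The state evolves with $U=e^{-\im H\dt}$, after which every $\sigma^z_i$ is measured.
\item Step 2 is iterated, which gives configurations $s^1,\dots,s^m$.
\end{enumerate}

{\it Markov chain of the outcomes}: We identify a function $\phi$ of the configuration with a diagonal operator. The transition matrix acts as
\begin{equation}
(T\phi)(x)=\sum_y|\langle y|U|x\rangle|^2\phi(y)=\langle x|U^\dagger\phi U|x\rangle ,
\end{equation}
and it is doubly stochastic. A {\it sector} is a connected component of the graph that joins $x$ and $y$ when $\langle y|H|x\rangle\neq0$. Given its sector, a trajectory is stationary and uniformly distributed in it. With $\|O\|_2^2=2^{-L}\tr O^\dagger O$, we define
\begin{equation}
\theta=\max\{\|T\phi\|_2:\ \|\phi\|_2=1,\ \phi\text{ has zero mean in every sector}\},
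\end{equation}
and call $1-\theta$ the gap.

{\it Models}: Besides arbitrary Hamiltonians, we consider the chains
\begin{equation}
H=\sum_{a=x,y,z}\Big(\sum_{i=1}^{L-1}J_{a,i}\sigma^a_i\sigma^a_{i+1}+\sum_{i=1}^Lh_{a,i}\sigma^a_i\Big),\qquad L\ge3. \label{eq:H}
\end{equation}
Let $g$ bound the sum of the absolute coefficients of the terms acting on any one site. We call a chain {\it active} if, for some $h>0$, either
\begin{enumerate}
\item[(a)] $h_{x,i}^2+h_{y,i}^2\ge h^2$ on every site, or
\item[(b)] $h_{x,i}=h_{y,i}=0$ on every site, and $|J_{x,i}\pm J_{y,i}|\ge h$ on every bond for both signs.
\end{enumerate}
There is one sector in case (a), and there are two parity sectors in case (b). The Ising, rotated Ising, XYZ (with $J_x\ne\pm J_y$) and non-integrable Heisenberg models of \cite{Source} are active for generic parameters. We collect $N$ independent trajectories and let $p=LN\to\infty$ in one of two settings:
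\begin{enumerate}
\item[(I)] $L$ is fixed, $H$ is any non-diagonal Hamiltonian, and $N\to\infty$.
\item[(II)] The chains are active with fixed $g$ and $h$, while $L$ and $N$ are arbitrary. This includes $N=1$, $L\to\infty$.
\end{enumerate}

{\it Monitored quantities}: We place the trajectories end to end, so that $s^n$ has $p$ entries. Expectations $\E$ are conditioned on the sectors of the trajectories. With $\xi^n=s^n-\E s^n$, we define
\begin{equation}
R(k)=\E\,\xi^{n+k}(\xi^n)^{\sf T},\qquad S(\omega)=\sum_{k\in\mathbb Z}R(k)e^{-\im k\omega}\ge0 .
\end{equation}
Both matrices are block diagonal, with blocks of size $L$. We write $\langle\cdot\rangle$ for the normalized trace, $\int_\omega$ for $\int_{-\pi}^{\pi}d\omega/2\pi$, and set $r(k)=\langle R(k)\rangle$ and $\bar S(\omega)=\langle S(\omega)\rangle$. The Hamming distance per trajectory obeys
\begin{equation}
\E\,d_H(n,n+k)=\tfrac L2\,[r(0)-r(k)]. \label{eq:hamming}
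\end{equation}
For active chains, and whenever there is only one sector, $\E s^n=0$ and $R(0)=1$.

The correlation matrix of the record is $C^m=m^{-1}\sum_n\xi^n(\xi^n)^{\sf T}-\bar\xi\bar\xi^{\sf T}$, where $\bar\xi$ is the time average of $\xi^n$. It is four times the matrix used in \cite{Source}. The PCA complexity $\PCA_m$ is the least number of its eigenvalues whose sum reaches a fraction $f$ of the trace. Here $0<f<1$ is arbitrary, and \cite{Source} takes $f=0.95$.

For a probability law $\mu$ on $[0,\infty)$, let $F_\mu(v)$ be the share of its mean carried by the top fraction $v$ of its mass, and define $v_\mu$ by $F_\mu(v_\mu)=f$. If $\mu$ is the eigenvalue law of $C^m$, then $\PCA_m=\lceil pv_\mu\rceil$. We will use
\begin{equation}
|v_\mu-v_{\mu'}|\le\frac{\|F_\mu-F_{\mu'}\|_\infty}{1-f},\qquad
\|F_W-F_{W'}\|_\infty\le\frac{\|W-W'\|_1}{2\,\tr W}. \label{eq:stable}
\end{equation}
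The first inequality holds because $F_\mu$ is concave, so its slope is at least $1-f$ below $v_\mu$. In the second, $W$ and $W'$ are positive matrices of equal trace and $\|\cdot\|_1$ is the trace norm. It follows from Ky Fan's maximum principle. Also, weak convergence of laws together with convergence of their means to the (positive) mean of the limit implies uniform convergence of $F$. Below, $\|\cdot\|$ is the operator norm and $c$ denotes constants independent of $p$.

\section{Results}\label{sec:results}

\subsection{Hamming distance and relaxation}
We begin with the rate at which the record loses its memory.

{\it Result 1}:
\begin{enumerate}
\item[(i)] For any fixed $H$, one has $\theta<1$ for all $\dt$ outside a discrete set.
\item[(ii)] For active chains, $\theta^{-2}\ge1+2h^2\dt^2-O(\dt^3)$ as $\dt\to0$, uniformly in $L$.
\item[(iii)] Consider all active chains, of all lengths, whose coefficients belong to a given finite set. Then $\sup\theta<1$ for every $\dt$ outside a closed set of measure zero.
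\end{enumerate}
Part (iii) covers translation-invariant chains. Exceptional intervals cannot be avoided, because independent spins in a field $h_x$ have $\theta=|\cos2h_x\dt|$. The same example shows that the coefficient in (ii) is optimal up to a factor of two.

{\it Proof of (i)}: The entries $\langle x|U|x\rangle$, and the entries $\langle y|U|x\rangle$ with $\langle y|H|x\rangle\ne0$, are entire functions of $\dt$ that do not vanish identically. Outside a discrete set they are all nonzero. Equality in Jensen's inequality $\|T\phi\|_2\le\|\phi\|_2$ requires $\phi$ to be constant on the support of each row of $T$. It is then constant on each sector.

{\it Operator spreading}: For the other two parts we need a bound on $B_j(t)=e^{\im Ht}\sigma_j^ze^{-\im Ht}$ of the kind introduced by Araki \cite{Araki,Avdoshkin}. Expand $B_j$ in nested commutators with the terms of $H$. To each nonzero contribution attach the interval formed by $j$ and the supports of the terms used. Let $Z_w(|t|)$ be the sum of the norms of the contributions whose interval has length $w$.

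The next term in a nested commutator must touch the interval. The terms inside it have total weight at most $gw$, and those that extend it by one site have weight at most $2g$. Each commutator gives a factor two. Hence $\dot Z_w\le2gwZ_w+4gZ_{w-1}$ order by order in $|t|$, with $Z_w(0)=\delta_{w1}$. Solving the corresponding equality gives, for all complex $t$,
\begin{equation}
Z_w\le e^{2g|t|}\frac{\beta^{w-1}}{(w-1)!},\qquad \beta=2(e^{2g|t|}-1). \label{eq:spread}
\end{equation}
The right-hand sides sum to $M=e^{2g|t|+\beta}$, and with weights $w$ they sum to $(1+\beta)M$.

{\it A local criterion for the gap}: Let $x^X$ be $x$ with the spins in the set $X$ reversed. Any operator can be written as $O=\sum_XO_X$, where $O_X$ maps each $|x\rangle$ to a multiple of $|x^X\rangle$. These components are orthogonal. Let $E_j=\{j\}$ in case (a) and $E_j=\{j,j+1\}$ in case (b), and define
\begin{equation}
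b_{j,x}(t)=\langle x^{E_j}|B_j(t)|x\rangle,\qquad b_*=\min_{j,x}|b_{j,x}(\dt)| .
\end{equation}
We claim that, with $\beta$ and $M$ evaluated at $t=\dt$,
\begin{equation}
\theta^{-2}\ge1+\frac{b_*^2}{2(1+\beta)M^2}. \label{eq:gap}
\end{equation}
The argument is inspired by the detectability lemma \cite{Aharonov,Anshu}.

Take $\phi$ with zero mean in every sector and put $O=U^\dagger\phi U$. Then $O_\emptyset=T\phi$ and $\sum_{X\ne\emptyset}\|O_X\|_2^2=\|\phi\|_2^2-\|T\phi\|_2^2$. Since $\phi$ commutes with $\sigma^z_j$, the operator $O$ commutes with $B_j=B_j(\dt)$. The component $E_j$ of this relation reads
\begin{equation}
[T\phi,(B_j)_{E_j}]=-\sum_{X\ne\emptyset}[O_X,(B_j)_{X\triangle E_j}],
\end{equation}
where $\triangle$ is the symmetric difference. The matrix elements on the left are $b_{j,x}(\dt)\,\nabla_jT\phi(x)$, where $\nabla_j\psi(x)=\psi(x^{E_j})-\psi(x)$. With $q_{jX}=\|(B_j)_{X\triangle E_j}\|$ we obtain
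\begin{equation}
b_*\|\nabla_jT\phi\|_2\le2\sum_{X\ne\emptyset}q_{jX}\|O_X\|_2. \label{eq:onej}
\end{equation}

By Eq.~(\ref{eq:spread}), $\sum_Xq_{jX}\le M$. A contribution of length $w$ enters $q_{jX}$ only if $X\subset[j-w+1,j+w]$. For a given $X\neq\emptyset$ this leaves at most $2w$ values of $j$, so $\sum_jq_{jX}\le2(1+\beta)M$. Squaring Eq.~(\ref{eq:onej}), using the Cauchy--Schwarz inequality and summing over $j$, we find
\begin{equation}
b_*^2\sum_j\|\nabla_jT\phi\|_2^2\le8(1+\beta)M^2\big(\|\phi\|_2^2-\|T\phi\|_2^2\big).
\end{equation}
Now expand $T\phi$ in the orthonormal products $\prod_{i\in Y}x_i$. The operator $\nabla_j$ multiplies such a product by $-2$ if $|Y\cap E_j|$ is odd, and by $0$ otherwise. Only the constant, and in case (b) the parity, is annihilated by every $\nabla_j$. These products do not occur in $T\phi$. Therefore $\sum_j\|\nabla_jT\phi\|_2^2\ge4\|T\phi\|_2^2$, which proves Eq.~(\ref{eq:gap}).

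{\it Proof of (ii)}: The functions $b=b_{j,x}$ are entire, and by Eq.~(\ref{eq:spread}) they are uniformly bounded on every disk. They satisfy $b(0)=0$ and $|b'(0)|=2|\langle x^{E_j}|H|x\rangle|\ge2h$. Thus $b_*\ge2h\dt-O(\dt^2)$, and (ii) follows from Eq.~(\ref{eq:gap}).

{\it Proof of (iii)}: Let $\mathcal B$ be the family of all $b_{j,x}$ for all the chains considered. By Eq.~(\ref{eq:gap}), it suffices to show that the zeros of $\inf_{b\in\mathcal B}|b(t)|$ in any interval $[0,t_0]$ form a closed null set. The set is closed because the family is uniformly Lipschitz.

We first bound the set on which a single $b$ is small. The function $b(t)/t$ is uniformly bounded for $|t|\le4t_0$ and has modulus at least $2h$ at the origin. By Jensen's formula it has at most $n_0$ zeros $t_l$ in $|t|\le2t_0$, with $n_0$ independent of $b$. Divide these zeros out. The quotient is uniformly bounded above by the maximum principle, and uniformly bounded below at the origin. Harnack's inequality for the logarithm of its modulus then gives $|b(t)|\ge c^{-1}|t|\prod_l|t-t_l|$ for $|t|\le t_0$. For small $\epsilon$, it follows that
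\begin{equation}
\big|\{t\in[0,t_0]:|b(t)|\le\epsilon\}\big|\le c\,\epsilon^{1/(n_0+1)}. \label{eq:sublevel}
\end{equation}

Next, the contributions to $b_{j,x}$ with $w\le n$ depend only on the spins, coefficients and chain ends in $[j-n,j+n]$. These data divide $\mathcal B$ into at most $c^n$ classes. Two members of one class differ on $[0,t_0]$ by at most $2\epsilon_n$, where $\epsilon_n$ is the sum of the bounds (\ref{eq:spread}) over $w>n$. Choose one representative in each class. Wherever the infimum vanishes, some representative has modulus at most $3\epsilon_n$. By Eq.~(\ref{eq:sublevel}), the zero set has measure at most $c^n\epsilon_n^{1/(n_0+1)}$. This tends to zero because $\epsilon_n$ decays factorially, which completes the proof.

The $N$ trajectories evolve with $T^{\otimes N}$, which obeys the same bound $\theta$ in each product of sectors. Hence
\begin{equation}
\|R(k)\|\le\theta^{|k|}\|R(0)\|, \label{eq:decay}
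\end{equation}
with $\|R(0)\|\le L$ in setting (I) and $R(0)=1$ in setting (II). When $\sup\theta<1$, the mean Hamming distance therefore relaxes exponentially at a rate bounded below independently of the size. In addition, $S(\omega)$ is uniformly bounded and Lipschitz.

\subsection{Evolution of principal component analysis}
We can now state the main result.

{\it Result 2}: In setting (I) or (II), suppose that $\sup\theta<1$, as provided by Result 1, and let $m/p\to\tau\in(0,\infty)$. Then
\begin{equation}
\frac{\PCA_m}{LN}-v(\tau)\to0\quad\text{in probability}.
\end{equation}
Here $v(\tau)=v_\mu$, the law $\mu$ is defined by $\int d\mu(\lambda)/(\lambda-z)=\langle G(z)\rangle$, and $G$ is the solution of
\begin{equation}
G(z)=\left[\int_\omega\frac{S(\omega)}{1+\tau^{-1}\langle S(\omega)G(z)\rangle}-z\right]^{-1} \label{eq:main}
\end{equation}
that behaves as $-1/z$ at large $|z|$. With a single sector all blocks are equal, and Eq.~(\ref{eq:main}) is an $L\times L$ equation that does not involve $N$.

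The proof compares the record with Gaussian data by blockwise Lindeberg replacement, a method used for other dependent random matrices in \cite{Chatterjee,Merlevede,Banna}. The input specific to our problem is the concentration of quadratic forms of the record.

{\it Gaussian model}: We use the following case of Theorem 1 of \cite{Wagner}. Let $y_j\in\mathbb C^p$ be independent centered complex Gaussian vectors whose covariances $S_j$ have uniformly bounded norm. Let $m$ and the number of vectors both be of order $p$, and put $W=m^{-1}\sum_jy_jy_j^\dagger$. Then, for $z<0$, $\langle(W-z)^{-1}\rangle-\langle G\rangle\to0$ almost surely, where $G$ is the unique positive solution of
\begin{equation}
G=\Big[\frac1m\sum_j\frac{S_j}{1+m^{-1}\tr S_jG}-z\Big]^{-1}. \label{eq:wagner}
\end{equation}

For $|z|$ above a threshold that depends only on $\tau$ and the norm bounds, the right-hand sides of Eqs.~(\ref{eq:main}) and (\ref{eq:wagner}) are contractions of the ball $\|G\|\le2/|z|$. Their solutions are thus unique in this ball, analytic in $z$, and stable under small changes of the equation.

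Equation~(\ref{eq:main}) keeps its form when $S$ is replaced by a direct sum of copies of itself. Take $S_j=S(2\pi j/m)$ for $j=1,\dots,m$, and let the number of copies grow with $m/p\to\tau$. Then Eq.~(\ref{eq:wagner}) is a Riemann sum for Eq.~(\ref{eq:main}), so the spectrum of $W$ converges to a law $\mu$ with transform $\langle G\rangle$. Analyticity shows that $\mu$ has uniformly bounded support, and the expansion in $1/z$ shows that its mean is $r(0)=\lim\langle W\rangle$. We call $W$ the Gaussian model of $\mu$.

{\it Clustering of the record}: Set $k_0=\lceil\ln^2p\rceil$, $\ell=k_0^2$ and $D=k_0^3$. We call a quantity negligible if it decays faster than every power of $p$. If $\Phi$ depends on the record at times $n+k_0$ and later, the Markov property gives
\begin{equation}
{\rm Var}\big(\E[\Phi|s^n,s^{n-1},\dots]\big)\le\theta^{2k_0}\,{\rm Var}\,\Phi, \label{eq:forget}
\end{equation}
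which is negligible for bounded $\Phi$.

Let $\Phi$ and $\Psi$ be products of at most four variables $\xi_i^n$ from a time window of length $\ell$, on sets of sites at distance $d>D$. We claim that their covariance is negligible. In setting (I) they are independent for large $p$, since they involve different trajectories.

In setting (II), replace each measurement by an on-site gate that copies the spin to a fresh ancilla. This leaves the law of the record unchanged. Starting from a given configuration, $n$ steps are then a time-dependent nearest-neighbor evolution of a product state, with bounded terms and duration $O(n)$. For such states, the Lieb--Robinson bound limits the connected correlation of bounded observables, on boundedly many sites at distance $d$, to $c\,e^{cn-d/c}$ \cite{Bravyi}. The constant does not depend on the local dimension.

Now condition on the configuration $k_0$ steps before the window, extending the stationary chain backward if needed. The conditional covariance is negligible because $n\le k_0+\ell\ll D$. The covariance of the conditional means is negligible by Eq.~(\ref{eq:forget}). This proves the claim.

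{\it Quadratic forms}: Let $n,n'$ lie in the window, and let $K$ be a matrix of bounded norm. We allow $K$ to depend on independent randomness and on the record up to $k_0$ steps before the window. Then
\begin{equation}
\E\big|(\xi^n)^{\sf T}K\xi^{n'}-\tr KR(n'-n)\big|^2\le c\,pD^3. \label{eq:quad}
\end{equation}

Suppose first that $K$ is deterministic. The left-hand side equals $\sum K_{ij}K^*_{i'j'}{\rm Cov}(\xi_i^n\xi_j^{n'},\xi^n_{i'}\xi^{n'}_{j'})$. Each covariance is a fourth cumulant plus two products of entries of $R$. The products sum to traces of four bounded matrices, which are $O(p)$. If the four sites split into two groups more than $D$ apart, all moments factorize up to negligible errors, so the cumulant is negligible. At most $cpD^3$ other quadruples exist, and each contributes $O(1)$.

If $K$ is random, expand the square in the same way after conditioning on the past and on the independent randomness. By Eq.~(\ref{eq:forget}), replacing the $p^4$ conditional moments by stationary ones has a negligible mean cost. This proves Eq.~(\ref{eq:quad}).

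{\it Proof of Result 2}: Divide time into blocks of length $\ell$, each preceded by $k_0$ discarded steps, and discard the final remainder. Let $X_b$ be the $p\times\ell$ matrix of the vectors $\xi^n$ in block $b$. We have $|\xi^n|^2\le4p$, and $\E|\bar\xi|^2=O(1)$ by Eq.~(\ref{eq:decay}). Hence $\E\|C^m-m^{-1}\sum_bX_bX_b^{\sf T}\|_1=o(p)$.

Let the matrices $Y_b$ have independent complex Gaussian columns with covariances $S(\omega_j)$, where $\omega_j=2\pi j/\ell$, and put $W=m^{-1}\sum_bY_bY_b^\dagger$. Fix $z<0$ and define
\begin{equation}
K_b=\Big[\frac1m\sum_{b'<b}X_{b'}X_{b'}^{\sf T}+\frac1m\sum_{b'>b}Y_{b'}Y_{b'}^\dagger-z\Big]^{-1}.
\end{equation}
Replacing the blocks one at a time gives
\begin{equation}
\ln\frac{\det(m^{-1}\sum_bX_bX_b^{\sf T}-z)}{\det(W-z)}=\sum_b\ln\frac{\det(1+X_b^{\sf T}K_bX_b/m)}{\det(1+Y_b^\dagger K_bY_b/m)}. \label{eq:telescope}
\end{equation}
On positive matrices $\ln\det(1+\cdot)$ is $1$-Lipschitz in the trace norm, and this norm is at most the sum of the moduli of the entries. We use these two facts to compare each numerator and denominator with the same quantity.

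By Eq.~(\ref{eq:quad}), $X_b^{\sf T}K_bX_b/m$ is within $c\ell^2D^{3/2}p^{-1/2}=o(1)$, in mean trace norm, of the Toeplitz matrix with entries $u_{n'-n}$. Here $u_k=\tr K_bR(k)/m$. This matrix is in turn within $\sum_k|k||u_k|\le c$ of the circulant with entries $\sum_lu_{n'-n+l\ell}$. The eigenvalues of the circulant are $\tr K_bS(\omega_j)/m$.

Given $K_b$, the mean of $Y_b^\dagger K_bY_b/m$ is diagonal with these same eigenvalues, and its entries have variance $O(1/p)$. Each term of Eq.~(\ref{eq:telescope}) therefore has mean modulus $O(1)$. There are at most $m/\ell=o(p)$ terms, so for every $z<0$
\begin{equation}
\langle\ln(C^m-z)\rangle-\langle\ln(W-z)\rangle\to0\quad\text{in probability}. \label{eq:logs}
\end{equation}

Equation~(\ref{eq:wagner}) for this $W$ is again a Riemann sum for Eq.~(\ref{eq:main}), with an error that vanishes uniformly. Along any subsequence on which $\mu$ converges, the spectrum of $W$ thus has the same limit. So does the spectrum of $C^m$, because its mean is bounded and the logarithmic transform in Eq.~(\ref{eq:logs}) determines a law.

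Finally, Eq.~(\ref{eq:quad}) with $K=1$ gives $\langle C^m\rangle-r(0)\to0$. In setting (II), $r(0)=1$. In setting (I), $r(0)$ stays bounded away from zero because a positive fraction of the trajectories falls in sectors with more than one configuration. Hence $\|F_{C^m}-F_\mu\|_\infty\to0$, and Eq.~(\ref{eq:stable}) completes the proof.

{\it Height of the plateau}: As $\tau\to\infty$, Eq.~(\ref{eq:main}) gives $G\to[R(0)-z]^{-1}$, so $\mu$ tends to the spectrum of $R(0)$. By concavity of $F$, the plateau equals $fLN$ exactly when $R(0)$ is proportional to the identity. If $H$ conserves the magnetization, each block of $R(0)$ has a zero mode, and the plateau is at most $f(L-1)N$.

From now on we take $R(0)=1$. We denote by $v_{\rm MP}$ and $F_{\rm MP}$ the functions obtained from $S=1$, for which $\mu$ is the Marchenko--Pastur law \cite{MP}. We also define the {\it memory coefficient}
\begin{equation}
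\Theta=\int_\omega\bar S^2=1+2\sum_{k\ge1}\Big[1-\frac2L\,\E\,d_H(1,1+k)\Big]^2 ,
\end{equation}
where the second form follows from Eq.~(\ref{eq:hamming}) and Parseval's identity.

{\it Result 3}: Let $\alpha$ be the smallest fraction of the frequencies that carries a share $f$ of $\int_\omega\bar S=1$. Then
\begin{align}
|v(\tau)-\alpha\tau|&\le\frac{\tau^{3/2}}{2(1-f)} &&\text{for }\tau\le1, \label{eq:early}\\
v(\tau)&=f-\kappa\,\tau^{-1/2}+o(\tau^{-1/2}) &&\text{as }\tau\to\infty, \label{eq:late}\\
\|F_\mu-F_{\rm MP}\|_\infty&\le\int_\omega|\bar S-1|\le\sqrt{\Theta-1} &&\text{for all }\tau, \label{eq:univ}
\end{align}
with $0<\kappa\le\sqrt{f(1-f)\Theta}$. Moreover, $v(\tau)=v_{\rm MP}(\tau)$ for all $\tau$ if and only if $\Theta=1$.

Equation~(\ref{eq:early}) settles the question of the growth law in the scaling regime $1\ll m\ll LN$. The exponent is one for all these models, and the Hamiltonian enters through the slope $\alpha$. Equation~(\ref{eq:univ}) identifies when the complexity is insensitive to parameters. All models with $\Theta$ close to one have nearly the same curve, however different their correlations between distinct sites may be.

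{\it Proof of Eq.~(\ref{eq:early})}: Write the Gaussian model as $W=YY^\dagger/m$. The $m\times m$ matrix $Y^\dagger Y/p$ has the same nonzero spectrum up to a factor, and its mean is diagonal with entries $\langle S_j\rangle$. Its entry $(j,j')$ has variance $\tr(S_jS_{j'})/p^2$. Since $m^{-1}\sum_jS_j\to1$, these variances sum asymptotically to $m^2/p$. The mean trace norm of the fluctuation is thus asymptotically at most $m\sqrt\tau$. By Eq.~(\ref{eq:stable}), the function $u\mapsto F_\mu(u\tau)$ on $[0,1]$ is within $\sqrt\tau/2$ of the share function of the values of $\bar S$. The first inequality of Eq.~(\ref{eq:stable}) then gives the claim.

{\it Proof of Eq.~(\ref{eq:late})}: Put $z=1+\zeta/\sqrt\tau$ and $G=\sqrt\tau\,\mathcal G$. Using $\int_\omega S=1$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
\mathcal G=-\Big[\zeta+\int_\omega\frac{S\,\langle S\mathcal G\rangle}{1+\tau^{-1/2}\langle S\mathcal G\rangle}\Big]^{-1}. \label{eq:rescaled}
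\end{equation}
This is a contraction for $|\zeta|$ above a threshold independent of $\tau\in[1,\infty]$. The law of $\sqrt\tau(\lambda-1)$ therefore has uniformly bounded support, and it converges to the law $\nu$ defined by Eq.~(\ref{eq:rescaled}) at $\tau=\infty$. The expansion $\langle\mathcal G\rangle=-\zeta^{-1}-\Theta\zeta^{-3}+\dots$ shows that $\nu$ has mean zero and variance $\Theta$.

Let $\kappa(v)$ be the first moment of the top fraction $v$ of $\nu$. Then $F_\mu(v)=v+\kappa(v)\tau^{-1/2}+o(\tau^{-1/2})$ uniformly in $v$, which gives Eq.~(\ref{eq:late}) with $\kappa=\kappa(f)$. This number is positive because $\nu$ is centered and not a point mass. Its upper bound is the Cauchy--Schwarz inequality.

{\it Proof of Eq.~(\ref{eq:univ})}: In the Gaussian model write $S_j=\bar S_j\hat S_j$, with $\bar S_j=\langle S_j\rangle$ and $\langle\hat S_j\rangle=1$. Take $\hat S_j=1$ if $\bar S_j=0$. The norm of $\hat S_j$ is at most the dimension of the matrix being copied, so it stays bounded as the number of copies grows. Round each $\bar S_j$ independently to an adjacent integer $n_j$ with $\E n_j=\bar S_j$. For independent Gaussian vectors $y_{jl}$ of covariance $\hat S_j$, set
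\begin{equation}
W=\frac1m\sum_j\bar S_j\,y_{j1}y_{j1}^\dagger,\qquad W_0=\frac1m\sum_j\sum_{l=1}^{n_j}y_{jl}y_{jl}^\dagger .
\end{equation}
The first matrix is the Gaussian model of $\mu$. For the second we have $\langle\hat S_j\rangle=1$ and $m^{-1}\sum_jn_j\hat S_j\to1$. The scalar Marchenko--Pastur solution therefore satisfies Eq.~(\ref{eq:wagner}) for $W_0$ up to a vanishing error, and by stability it gives the limiting spectrum of $W_0$.

Since $\E|n_j-1|=|\bar S_j-1|$, each of the two matrices is within $(p/m)\sum_j|\bar S_j-1|$ of $m^{-1}\sum_jy_{j1}y_{j1}^\dagger$ in mean trace norm. Both normalized traces tend to one, so Eq.~(\ref{eq:stable}) yields Eq.~(\ref{eq:univ}). In particular, $\Theta=1$ implies $v=v_{\rm MP}$. Conversely, $v=v_{\rm MP}$ implies $\alpha=f$ by Eq.~(\ref{eq:early}), and this forces $\bar S=1$.

\subsection{Principal component analysis, pinning and level statistics}
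To connect the curve with the Hamiltonian parameters, we consider cases in which the mean spins evolve almost linearly over one step.

{\it Result 4}: Suppose that $Ts=As+e(s)$, where $T$ acts on each entry of $s$. Assume that $A$ is real and symmetric, $\|A\|\le1-\gamma$ with $\gamma>0$, and $\E|e|^2\le p\eta^2$. Let $F_A$ be the share function obtained from Eq.~(\ref{eq:main}) with
\begin{equation}
S_A(\omega)=\frac{1-A^2}{1-2A\cos\omega+A^2}.
\end{equation}
Then, for all $\tau$,
\begin{equation}
\int_\omega\langle|S-S_A|\rangle\le6\eta/\gamma,\qquad \|F_\mu-F_A\|_\infty\le\sqrt{6\eta/\gamma}. \label{eq:closure}
\end{equation}

{\it Proof}: We may assume $\eta\le\gamma$, since otherwise both bounds are trivial. The innovations $\chi^n=s^n-(Ts)(s^{n-1})$ are uncorrelated in time. Their covariance $Q=1-\E(As+e)(As+e)^{\sf T}$ obeys $\langle|Q-1+A^2|\rangle\le2\eta+\eta^2\le3\eta$. The process $\tilde s^n=\sum_{k\ge0}A^k\chi^{n-k}$ has spectral density $\tilde S=(1-Ae^{-\im\omega})^{-1}Q(1-Ae^{\im\omega})^{-1}$. Hence
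\begin{equation}
\int_\omega\langle|\tilde S-S_A|\rangle\le3\eta\,\|(1-A^2)^{-1}\|\le3\eta/\gamma .
\end{equation}
The difference $s^n-\tilde s^n=\sum_{k\ge0}A^ke(s^{n-1-k})$ has root mean square at most $\eta/\gamma$ per site. The matrix $S-\tilde S$ is the sum of its cross spectra with $s$ and with $\tilde s$. The Cauchy--Schwarz inequality gives $\int_\omega\langle|S-\tilde S|\rangle\le(\eta/\gamma)(2+\eta/\gamma)\le3\eta/\gamma$, which proves the first bound.

Next, build the Gaussian models $W=YY^\dagger/m$ and $W_A=Y_AY_A^\dagger/m$ by applying $S^{1/2}$ and $S_A^{1/2}$ to the same standard Gaussian vectors. From $m(W-W_A)=(Y-Y_A)Y^\dagger+Y_A(Y-Y_A)^\dagger$ we get
\begin{equation}
\limsup\frac{\|W-W_A\|_1}{2p}\le\Big[\int_\omega\big\langle(S^{1/2}-S_A^{1/2})^2\big\rangle\Big]^{1/2}.
\end{equation}
The Powers--St\o rmer inequality \cite{Powers} bounds the integrand by $\langle|S-S_A|\rangle$. Equation~(\ref{eq:stable}) then gives the second bound.

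{\it Frequent measurements}: To order $\dt^2$, $T$ describes classical jumps with probabilities $\dt^2|\langle y|H|x\rangle|^2$, as is familiar from strong monitoring \cite{Bernard}. In Eq.~(\ref{eq:H}), a single flip has weight $h_{x,i}^2+h_{y,i}^2$, and a pair flip has weight $(J_{x,i}-J_{y,i}s_is_{i+1})^2$. Using $s_i^2=1$, the equation for the spins closes at this order. We find $A=1-\dt^2\Gamma$, where $\Gamma$ is symmetric and tridiagonal, with
\begin{equation}
\Gamma_{ii}=2\big(h_{x,i}^2+h_{y,i}^2+J_{x,i-1}^2+J_{y,i-1}^2+J_{x,i}^2+J_{y,i}^2\big),\qquad \Gamma_{i,i+1}=-4J_{x,i}J_{y,i}.
\end{equation}
Couplings beyond the ends are zero. Each bond contributes a block with eigenvalues $2(J_{x,i}\pm J_{y,i})^2$, so active chains have $2h^2\le\Gamma\le2g^2$. Because $Ts_i$ is the diagonal part of $B_i(\dt)$, Eq.~(\ref{eq:spread}) bounds the remainder by $\eta=O(\dt^3)$, uniformly in $L$.

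Result 4 with $\gamma=2h^2\dt^2$ now shows that $\Gamma$ determines $v(\tau)$ up to $O(\sqrt{\dt})$, uniformly in $\tau$ and $L$. Neither $J_z$ nor $h_z$ appears in $\Gamma$. At a given $h_x$, independent spins, the integrable Ising chain and the non-integrable Ising chain in a tilted field thus share one curve to this accuracy.

We can also compute the initial slope. For small $\dt$ we have $A>0$, so $\langle S_A\rangle$ decreases with $|\omega|$. The frequencies $|\omega|\le\pi\alpha$ carry the share $\frac2\pi\langle\arctan[\frac{1+A}{1-A}\tan\frac{\pi\alpha}2]\rangle$ of it. By the first bound of Eq.~(\ref{eq:closure}), the true $\alpha$ makes this share equal to $f+O(\dt)$. Therefore
\begin{equation}
\alpha=\frac{\Omega\,\dt^2}{\pi}\,[1+O(\dt)],\qquad\text{where}\quad \big\langle\arctan(\Omega\,\Gamma^{-1})\big\rangle=\frac{\pi f}2 .
\end{equation}

{\it Pinning}: Let $\Sigma^2$ be the sum of the squared coefficients of $H$, which is the variance of its energies. The pinning coefficient $P$ of \cite{Source} is the fraction of $\Sigma^2$ due to $J_z$ and $h_z$, so that $\langle\Gamma\rangle\le4(1-P)\Sigma^2/L$. As $\arctan(\Omega/\lambda)$ is convex in $\lambda>0$, Jensen's inequality gives
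\begin{equation}
\Omega\le\tan\frac{\pi f}2\,\langle\Gamma\rangle\le4\tan\frac{\pi f}2\,\frac{(1-P)\Sigma^2}{L}.
\end{equation}
At fixed energy variance, large pinning thus forces slow growth, in line with the trend observed in \cite{Source}. However, $P$ does not determine the rate. The Ising chain with $J_z=h_x=1$ has $\Gamma=2$, while its rotated version with $J_x=h_z=1$ has $\Gamma=4$ away from the ends. The two have identical energy levels, and both have $P\to1/2$ at large $L$, yet their values of $\Omega$ differ by a factor of two.

{\it Level statistics}: Lastly, take $H=V\Lambda V^\dagger$, with an arbitrary spectrum $\Lambda$ and a Haar-random orthogonal or unitary $V$ of dimension $\mathcal D=2^L$. This includes the Gaussian ensembles, as well as Poisson spectra with random eigenvectors. Unless $U$ is a scalar, all its entries are almost surely nonzero, so there is one sector and $\theta<1$.

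By Schur's lemma, the average of $U^\dagger\sigma_i^zU$ over $V$ is $\rho\,\sigma^z_i$. Taking the trace of the map $O\mapsto U^\dagger OU$ over traceless matrices, which we restrict to be symmetric in the orthogonal case, gives
\begin{equation}
\rho=\frac{|\tr U|^2-1}{\mathcal D^2-1}\ \ \text{(unitary)},\qquad \rho=\frac{|\tr U|^2+\mathcal D-2}{\mathcal D^2+\mathcal D-2}\ \ \text{(orthogonal)}.
\end{equation}
Each $\langle x|U^\dagger\sigma^z_iU|x\rangle$ is a $4$-Lipschitz function of $V$ in the Hilbert--Schmidt norm, and we may take $\det V=1$. Concentration of Haar measure \cite{Meckes} bounds its variance by $c/\mathcal D$. Result 4 therefore applies with $A=\rho$ and with $\eta^2$ of mean $O(2^{-L})$.

If $\rho$ stays away from one, the whole curve is then within $O(2^{-L/4})$, in probability, of that of independent spins with $\cos2h_x\dt=\rho$. The spectrum enters only through $|\tr U|$, that is, through one Fourier component of the density of states. This accounts for the agreement between Wigner--Dyson and Poisson Hamiltonians seen in \cite{Source}, although the Poisson eigenvectors used there are not exactly Haar distributed. For independent spins $\Theta=(1+\rho^2)/(1-\rho^2)$. It diverges when $h_x\dt$ is a multiple of $\pi/2$, which are the resonances reported in \cite{Source}, and it equals one midway between them.

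\section{Conclusions}\label{sec:conclusions}
We have derived the PCA complexity of periodically measured spins in the limit of large data sets. Its growth curve is fixed by the two-time spin correlations through Eq.~(\ref{eq:main}). This holds for many trajectories of any Hamiltonian at non-exceptional intervals. Thanks to a size-independent gap, it also holds for a single trajectory of a long translation-invariant active chain at almost every interval.

When the stationary spins are uncorrelated, the complexity grows linearly and then approaches its plateau as $m^{-1/2}$. Its deviation from the Marchenko--Pastur curve is bounded by the memory coefficient $\Theta$, which an experiment can obtain from Hamming distances alone. The curve at a given interval cannot by itself certify non-integrability, since independent spins reproduce that of chaotic all-to-all models. For frequent measurements the relevant parameters are collected in the matrix $\Gamma$, and the pinning coefficient gives an upper bound on the growth rate.

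Some cases remain open. Our limit $L\to\infty$ excludes chains that conserve the magnetization. It covers continuously distributed disorder only for active chains at small $\dt$. At fixed $L$, both are included. We have not estimated the finite-size corrections. Finally, Eq.~(\ref{eq:early}) shows that the Marchenko--Pastur curve has the largest possible initial slope, and it would be interesting to know whether it bounds the complexity at all times.

\end{document}
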